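\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gh}{\widehat{G}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\Cent}{\operatorname{Cent}}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}
\newtheorem*{theoremX}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\title{A Short Proof of the Factorizability Criterion\\ for Small Quantum Groups}
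\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lusztig's ansatz produces $R$-matrices $R_0\bar\Theta$ for small quantum groups and their extensions by grouplike elements. Lentner and Ohrmann characterized the factorizable ones through a symmetrization of the group pairing behind $R_0$. We give a short proof of their theorem. In suitable bases the Drinfeld map sends every basis vector to a non-zero multiple of a basis vector, and the resulting map of indices is governed by one homomorphism of finite abelian groups. The same formula yields the transparent objects and the list of all factorizable cases. This list contains two solutions in type $D_{2n}$ that had been recorded as degenerate.
\end{abstract}

\section{Introduction}

The modules over a finite-dimensional Hopf algebra $u$ with an $R$-matrix form a braided tensor category, whose double braiding is the action of the \emph{monodromy matrix} $M=R_{21}R$. One calls $R$ \emph{factorizable} if the \emph{Drinfeld map}
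\[
\Phi\colon\ u^*\to u,\qquad \phi\mapsto(\id\otimes\phi)(M)
\]
is bijective. In the presence of a ribbon element this makes the category modular, and leads to invariants of $3$-manifolds and to actions of mapping class groups, even without semisimplicity~\cite{Lyu}.

The standard examples are the small quantum groups $u_q(\g,\Lambda,\Lambda')$, whose Cartan part is the group ring of a finite lattice quotient $G=\Lambda/\Lambda'$. Following Lusztig~\cite{Lus}, one looks for $R$-matrices $R_0\bar\Theta$, where $\bar\Theta$ is fixed and $R_0\in\C[G]\otimes\C[G]$ varies. The solutions were studied in \cite{Mue,LN,LO}, and each is described by a perfect pairing $\hat f\colon G_1\times G_2\to\C^\times$ between two subgroups of $G$. The main theorem of Lentner and Ohrmann \cite[Theorem~5.9 with Lemma~5.4]{LO} decides factorizability in terms of a symmetrization $\Sym_G(\hat f)$. The purpose of this article is to give a short and elementary proof of that theorem.

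We know of three earlier approaches. Lyubashenko \cite[Appendix~A]{Lyu} treats the standard symmetric $R_0$, for which the criterion is $2G=G$. The proof in \cite{LO} reduces $M$ to a family of matrices indexed by roots, and this family to a single matrix $m$. It then evaluates $m$ by character sums over fibers, with the help of two exact sequences whose splitting is argued case by case. Finally, one can pass to Yetter--Drinfeld modules in a braided category and apply Shimizu's theorems on M\"uger centers \cite{Shi}, as in \cite{GLO}; see also \cite{LW}. This route is very general, but it relies on the structure theory of finite tensor categories.

The proof below consists of Lemmas~\ref{lm:pairing} and~\ref{lm:monomial} and the proof of Theorem~\ref{thm:main}. It needs the triangular decomposition and the characters of $G$. It uses no categorical result, no case distinction and no lemma of \cite{LO}. The sections are organized as follows.

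Section~\ref{sec:prelim} fixes the setting. In Section~\ref{sec:exist} we encode $R_0$ by two homomorphisms $a,b\colon\Gh\to G$, with images $G_1,G_2$. The correspondence with perfect pairings is due to Scheunert~\cite{Sch}, and $a,b$ are the Cartan parts of the usual maps $u^*\to u$ attached to an $R$-matrix~\cite{Rad}.

In Section~\ref{sec:main} we compute $M$. As in \cite[Lemma~5.4]{LO}, we read its two legs in opposite triangular orders. The simplification comes from writing the Cartan part with \emph{group elements in one leg and idempotents in the other}. Then $\Phi$ maps basis vectors to multiples of basis vectors, and no matrix has to be inverted. Moreover $(a,b)$ is, up to sign, adjoint to the addition map $G_1\times G_2\to G$, and this one identity replaces the exact sequences and the sums over fibers. The result is, in abridged form:

\begin{theoremX}
For an $R$-matrix $R=R_0\bar\Theta$ the following are equivalent: $R$ is factorizable; $m$ is invertible; $\Sym_G(\hat f)$ is non-degenerate; $G_1+G_2=G$ and $\Rad_0=0$; the homomorphism $a+b$ is bijective.
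\end{theoremX}

The condition $G_1+G_2=G$ is left implicit in \cite{LO} and cannot be dropped, see Remark~\ref{rm:compare}.

The remaining sections contain consequences. In Sections~\ref{sec:cyclic} and~\ref{sec:D} we show that factorizability forces $\Lambda'=\Cent_{\Lambda_R}(\Lambda)$, and that the factorizable solutions are exactly those in the following table. Here $\ell$ is the order of $q$, and $B_1=A_1$.
\begin{center}
\begin{tabular}{c||c|c|l}
$\g$ & $\Lambda$ & $\ell$ & factorizable solutions\\ \hline\hline
all & $\Lambda_R$ & odd & one\\ \hline
$B_{n\ge1}$ & $\Lambda_R$ & $2$ mod $4$ & one\\ \hline
$A_n$, $E_6$ & $|\Lambda/\Lambda_R|=d>1$ odd & odd & one for each $k\in\Z_d$ satisfying \eqref{eq:gcd}\\ \hline
$D_{2n\ge4}$ & $\Lambda_W$ & odd & six with $G_1\ne G_2$, two with $G_1=G_2$
\end{tabular}
\end{center}
The last two solutions correct \cite[Section~5.3]{LO}. In Section~\ref{sec:transparent} we read off the transparent objects.

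\section{Preliminaries}\label{sec:prelim}

\subsection{Lattices and characters}

Let $\g$ be a simple complex Lie algebra with root lattice $\Lambda_R$, weight lattice $\Lambda_W$ and fundamental group $\pi_1=\Lambda_W/\Lambda_R$. Short roots have $(\alpha,\alpha)=2$. We put $q^x=\exp(2\pi i x/\ell)$ and
\[
\Cent_{\Lambda_R}(L)=\{\alpha\in\Lambda_R\mid(\alpha,L)\subseteq\ell\Z\}.
\]
Fix a lattice $\Lambda_R\subseteq\Lambda\subseteq\Lambda_W$ and a sublattice $\Lambda'\subseteq\Cent_{\Lambda_R}(\Lambda_R)$ of finite index, and set
\[
G=\Lambda/\Lambda',\qquad Q=\Lambda_R/\Lambda',\qquad H=G/Q\subseteq\pi_1 .
\]
The character group $\Gh$ is written additively. Each $\alpha\in\Lambda_R$ gives a character $\chi_\alpha=q^{(\alpha,\cdot)}\in\Gh$. The group ring $\C[G]$ has the basis $(K_\mu)_{\mu\in G}$, and characters are extended linearly to it. It also has the basis of orthogonal idempotents $(e_\psi)_{\psi\in\Gh}$, where $K_\mu e_\psi=\psi(\mu)e_\psi$ and $\sum_\psi e_\psi=1$.

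\subsection{Lusztig's ansatz}

Let $u=u_q(\g,\Lambda,\Lambda')$ be the small quantum group of \cite{LN,LO}, taken with Lusztig's coproduct. As in \cite{LN}, the order of $q^2$ exceeds $(\alpha,\alpha)/2$ for all roots $\alpha$. The subalgebra $u^0=\C[G]$ is the Cartan part, and the subalgebras $u^+$, $u^-$ are generated by the $E_{\alpha_i}$ and the $F_{\alpha_i}$ respectively. The ansatz is
\[
R=R_0\bar\Theta,\qquad R_0=\sum_{\mu,\nu\in G}f(\mu,\nu)\,K_\mu\otimes K_\nu ,
\]
where the quasi-$R$-matrix $\bar\Theta$ is built from dual bases \cite[Theorem~8.2]{Mue}. The main theorem depends only on the following standard properties.
\begin{enumerate}
\item[(U1)] The algebras $u^\pm=\bigoplus_\beta u^\pm_\beta$ are graded by the positive cone of $\Lambda_R$, with $u^\pm_0=\C$, and $K_\mu z=\chi_\beta(\mu)^{\pm1}zK_\mu$ for $z\in u^\pm_\beta$. The projections $u^0u^\pm\to u^0$ onto degree zero are Hopf algebra maps.
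\item[(U2)] The multiplication maps $u^+\otimes u^0\otimes u^-\to u$ and $u^-\otimes u^0\otimes u^+\to u$ are bijective.
\item[(U3)] $\bar\Theta=\sum_i x_i\otimes y_i$ for bases $x_i\in u^-_{\beta_i}$ of $u^-$ and $y_i\in u^+_{\beta_i}$ of $u^+$, with $x_0=y_0=1$.
\end{enumerate}

Put $\sigma(\chi,\psi)=(\chi\otimes\psi)(R_0)$ for $\chi,\psi\in\Gh$. \emph{If $R$ is an $R$-matrix, then $\sigma$ is a bicharacter.} Indeed, the projections in (U1) send $R$ to $R_0$, so $R_0$ inherits the identities
\[
(\Delta\otimes\id)R=R_{13}R_{23},\qquad(\id\otimes\Delta)R=R_{13}R_{12},\qquad(\varepsilon\otimes\id)R=1 .
\]
Evaluated on characters, they say that $\sigma$ is multiplicative in each argument and that $\sigma(0,\psi)=1$.

For listing the solutions, but not for the factorizability criterion, we also need M\"uller's theorem. Its quadratic and normalization equations for $f$ say that $R_0$ is an $R$-matrix of $\C[G]$, so it can be stated as follows.

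\begin{Theorem}[{\cite[Theorem~8.11]{Mue}, see also \cite[Section~2]{LN}}]\label{thm:mueller}
The element $R_0\bar\Theta$ is an $R$-matrix if and only if $\sigma$ is a bicharacter and, for all $\alpha\in\Lambda_R$ and $\mu,\nu\in G$,
\begin{equation}\label{eq:shift}
f(\mu+\alpha,\nu)=q^{-(\alpha,\nu)}f(\mu,\nu),\qquad f(\mu,\nu+\alpha)=q^{-(\mu,\alpha)}f(\mu,\nu).
\end{equation}
\end{Theorem}

\section{Existence of $R$-matrices in terms of two homomorphisms}\label{sec:exist}

Suppose that $\sigma$ is a bicharacter. By duality there are unique homomorphisms $a,b\colon\Gh\to G$ with $\sigma(\chi,\psi)=\chi(a\psi)=\psi(b\chi)$. Equivalently,
\begin{equation}\label{eq:R0}
R_0=\sum_{\psi\in\Gh}K_{a\psi}\otimes e_\psi,\qquad (R_0)_{21}=\sum_{\psi\in\Gh}K_{b\psi}\otimes e_\psi .
\end{equation}

\begin{Lemma}[{cf.\ \cite[Proposition~2.2]{Sch}}]\label{lm:pairing}
Let $G_1=a(\Gh)$ and $G_2=b(\Gh)$. There is a perfect pairing $\hat f\colon G_1\times G_2\to\C^\times$ with
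\begin{equation}\label{eq:fhat}
\hat f(a\chi,\nu)=\chi(\nu)^{-1},\qquad \hat f(\mu,b\chi)=\chi(\mu)^{-1}\qquad(\chi\in\Gh,\ \mu\in G_1,\ \nu\in G_2).
\end{equation}
The function $f$ equals $\hat f/|G_1|$ on $G_1\times G_2$ and vanishes elsewhere. Conversely, every perfect pairing between two subgroups of $G$ arises from a bicharacter in this way.
\end{Lemma}

\begin{proof}
Set $\hat f(a\chi,b\psi)=\chi(b\psi)^{-1}=\psi(a\chi)^{-1}$. The two expressions show that this is well defined, and it is perfect because characters separate points. In particular $|G_1|=|G_2|$. For $\mu\in G_1$, orthogonality gives
\[
\frac1{|G_1|}\sum_{\nu\in G_2}\hat f(\mu,\nu)\psi(\nu)=\frac1{|G_2|}\sum_{\nu\in G_2}\hat f(\mu-a\psi,\nu)=\delta_{\mu,a\psi}.
\]
So every $\id\otimes\psi$ takes the same value $K_{a\psi}$ on $|G_1|^{-1}\sum\hat f(\mu,\nu)K_\mu\otimes K_\nu$ as on $R_0$, and the two elements agree. Conversely, for a given perfect $\hat f$, the equations \eqref{eq:fhat} define homomorphisms $a,b$ onto $G_1,G_2$, and $\chi(a\psi)=\hat f(a\psi,b\chi)^{-1}=\psi(b\chi)$ is the required bicharacter.
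\end{proof}

This recovers the description of the solutions with which \cite[Theorem~5.9]{LO} begins.

\begin{Corollary}\label{cor:exist}
The element $R_0\bar\Theta$ is an $R$-matrix if and only if $\sigma$ is a bicharacter and
\begin{equation}\label{eq:ab}
a\chi_\alpha=b\chi_\alpha=\alpha\quad\text{in $G$, for all }\alpha\in\Lambda_R .
\end{equation}
Hence the solutions correspond to pairs of subgroups $Q\subseteq G_1,G_2\subseteq G$ of equal order $d|Q|$ together with a perfect pairing of the form $\hat f(\mu,\nu)=q^{-(\mu,\nu)}g(\bar\mu,\bar\nu)$, where $g$ is a pairing on $G_1/Q\times G_2/Q$.
\end{Corollary}

\begin{proof}
Multiply the first equation in \eqref{eq:shift} by $\psi(\nu)K_{\mu+\alpha}$ and sum over $\mu,\nu$. This turns it into the equivalent condition $K_{a\psi}=K_\alpha K_{a(\psi-\chi_\alpha)}$ for all $\psi$, that is, $a\chi_\alpha=\alpha$. By Lemma~\ref{lm:pairing}, this holds exactly if $\alpha\in G_1$ and $\hat f(\alpha,\cdot)=q^{-(\alpha,\cdot)}$ on $G_2$. The second equation is treated in the same way. Together they say that $g=q^{(\cdot,\cdot)}\hat f$, a pairing on the preimages of $G_1,G_2$ in $\Lambda$, is trivial whenever one argument lies in $\Lambda_R$.
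\end{proof}

\section{Factorizability of the $R$-matrices}\label{sec:fact}

Throughout this section $R=R_0\bar\Theta$ is an $R$-matrix, and
\[
t:=a+b\colon\ \Gh\to G .
\]

\subsection{Monodromy matrix in terms of $a+b$}\label{sec:main}

\begin{Lemma}\label{lm:monomial}
Write $\chi_i=\chi_{\beta_i}$ and $c_{i,\psi}=\chi_i\big(b(\psi-\chi_i)\big)\in\C^\times$. Then
\begin{equation}\label{eq:M}
M=\sum_{i,j}\sum_{\psi\in\Gh}c_{i,\psi}\;y_iK_{t\psi-b\chi_i}x_j\otimes x_ie_\psi y_j .
\end{equation}
The Drinfeld map has rank $(\dim u^+)^2\,|t(\Gh)|$. In particular, $R$ is factorizable if and only if $t$ is bijective.
\end{Lemma}

\begin{proof}
By \eqref{eq:R0} and (U3),
\[
M=(R_0)_{21}\cdot\bar\Theta_{21}R_0\bar\Theta=\Big(\sum_{\psi'}K_{b\psi'}\otimes e_{\psi'}\Big)\sum_{i,j,\psi}y_iK_{a\psi}x_j\otimes x_ie_\psi y_j .
\]
By (U1) we have $x_ie_\psi=e_{\psi-\chi_i}x_i$, so only $\psi'=\psi-\chi_i$ contributes. Moving $K_{b(\psi-\chi_i)}$ past $y_i$ gives \eqref{eq:M}.

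By (U2), the elements $x_ie_\psi y_j$ form a basis of $u$, and so do the elements $y_iK_\mu x_j$. According to \eqref{eq:M}, the map $\Phi$ sends the vector with index $(i,\psi,j)$ in the dual of the first basis to a non-zero multiple of the vector with index $(i,\,t\psi-b\chi_i,\,j)$ in the second. For each pair $(i,j)$ the middle index takes $|t(\Gh)|$ values. This gives the rank, and $\dim u=(\dim u^+)^2|G|$.
\end{proof}

It remains to express the condition on $t$ through the objects used in \cite{LO}.

\begin{Definition}
Let $s\colon G_1\times G_2\to G$ be the addition map. On $G_1\times G_2$ consider the symmetric pairing
\[
\Sym(\hat f)\big((\mu_1,\mu_2),(\nu_1,\nu_2)\big)=\hat f(\mu_1,\nu_2)\,\hat f(\nu_1,\mu_2).
\]
It is perfect, as one sees by setting $\nu_1=0$ or $\nu_2=0$. Put
\[
\Rad=(\ker s)^\perp,\qquad \Rad_0=\Rad\cap\ker s,\qquad S=s(\Rad)\subseteq G .
\]
Since $\Rad$ is orthogonal to $\ker s$, the rule $\Sym_G(\hat f)(s\tilde\mu,s\tilde\nu)=\Sym(\hat f)(\tilde\mu,\tilde\nu)$ for $\tilde\mu,\tilde\nu\in\Rad$ defines a pairing on $S$. We extend it by zero to $G\times G$. Finally, let
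\[
m_{\mu,\nu}=\sum_{\mu',\nu'\in G}f(\mu-\mu',\nu-\nu')f(\nu',\mu')
\]
be the coefficient of $K_\mu\otimes K_\nu$ in $R_0(R_0)_{21}$.
\end{Definition}

\begin{Theorem}\label{thm:main}
Let $R=R_0\bar\Theta$ be an $R$-matrix, with $|G_1|=|G_2|=d|\Lambda_R/\Lambda'|$. Then
\begin{equation}\label{eq:m}
m_{\mu,\nu}=\frac1{d^2|\Lambda_R/\Lambda'|^2}\sum_{s\tilde\mu=\mu,\ s\tilde\nu=\nu}\Sym(\hat f)(\tilde\mu,\tilde\nu)=\frac1{|S|}\Sym_G(\hat f)(\mu,\nu),
\end{equation}
and the following are equivalent:
\begin{enumerate}\itemsep=0pt
\item[$(1)$] $R$ is factorizable;
\item[$(2)$] the matrix $m$ is invertible;
\item[$(3)$] $\Sym_G(\hat f)$ is a non-degenerate pairing on $G$;
\item[$(4)$] $G_1+G_2=G$ and $\Rad_0=0$;
\item[$(5)$] $t=a+b$ is bijective.
\end{enumerate}
In this case
\[
m=\frac{|G_1\cap G_2|}{d^2|\Lambda_R/\Lambda'|^2}\,\Sym_G(\hat f).
\]
\end{Theorem}

\begin{Remark}\label{rm:compare}
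The statement differs from the printed one in \cite{LO} in two places. First, $G_1+G_2=G$ is presented there as a consequence of $\Rad_0=0$. It is in fact a separate condition, which \cite{GLO} imposes from the outset. Under this normalization, (4) is just $\Rad_0=0$.

Second, \cite{LO} defines $\Sym_G(\hat f)$ as a pullback along a projection $G\to S$ and a section $S\to\Rad$. For $S=G$ this is our form. For $S\ne G$ such maps need not exist, and when they do, the pullback is degenerate. So (3) has the same meaning with either definition.
\end{Remark}

\begin{Example}
Both points are visible for $\g=A_1$ and $\hat f=q^{-(\cdot,\cdot)}$ on $G_1=G_2=Q$. For $\ell$ odd, $\Lambda=\Lambda_W$ and $\Lambda'=\ell\Lambda_R$, we have $\Rad_0=0$, but $Q$ has index $2$ in $G$ and $m$ has zero rows. For $\ell=8$, $\Lambda=\Lambda_R$ and $\Lambda'=4\Lambda_R$, the subgroup $S=2G$ is not a direct summand of $G\cong\Z_4$.
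\end{Example}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\iota\chi=(a\chi,b\chi)$, so that $t=s\iota$. Multiplying the two equations in \eqref{eq:fhat} gives
\begin{equation}\label{eq:adjoint}
\Sym(\hat f)(\iota\chi,\tilde\nu)=\chi(s\tilde\nu)^{-1}\qquad(\chi\in\Gh,\ \tilde\nu\in G_1\times G_2).
\end{equation}
As $\chi$ varies, the right side runs through all characters of $G_1\times G_2$ that are trivial on $\ker s$. Since $\Sym(\hat f)$ is perfect, we conclude that
\[
\Rad=\iota(\Gh),\qquad S=t(\Gh),\qquad \Sym_G(\hat f)(t\chi,\nu)=\chi(\nu)^{-1}\quad(\nu\in S).
\]

The first equality in \eqref{eq:m} is the definition of $m$ with $f=\hat f/|G_1|$ inserted. The second is Lemma~\ref{lm:pairing} applied to $R_0(R_0)_{21}$ in place of $R_0$: its bicharacter is $\sigma(\chi,\psi)\sigma(\psi,\chi)=\chi(t\psi)=\psi(t\chi)$, so both of its homomorphisms equal $t$.

Lemma~\ref{lm:monomial} gives $(1)\Leftrightarrow(5)$. If $t$ is bijective, then $\Sym_G(\hat f)=|G|\,m$ is the character table of $G$. Otherwise $S\ne G$, and both matrices have a zero row. Hence $(2)\Leftrightarrow(3)\Leftrightarrow(5)$.

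The map $t=s\iota$ is injective exactly if $\ker\iota=0$ and $\iota(\Gh)\cap\ker s=0$. By \eqref{eq:adjoint}, $\ker\iota$ consists of the characters that are trivial on $G_1+G_2$, and the intersection is $\Rad_0$. Hence $(4)\Leftrightarrow(5)$. In this case $|S|=|G_1+G_2|=|G_1|^2/|G_1\cap G_2|$, which gives the last formula.
\end{proof}

\subsection{Factorizability for cyclic $\Lambda/\Lambda_R$}\label{sec:cyclic}

We now derive the table in the introduction. The first step holds for every $\Lambda$.

\begin{Lemma}\label{lm:odd}
If $R$ is factorizable, then $\Lambda'=\Cent_{\Lambda_R}(\Lambda)$ and $|Q|$ is odd. For this $\Lambda'$, the order $|Q|$ is odd if and only if either $\ell$ is odd, or $\ell\equiv2$ mod $4$, $\g=B_{n\ge1}$ and $\Lambda=\Lambda_R$.
\end{Lemma}

\begin{proof}
Let $\alpha\in\Lambda_R$. By \eqref{eq:ab} we have $a\chi_\alpha=\alpha$ and $t\chi_\alpha=2\alpha$ in $G$. If $t$ is injective, the conditions $2\alpha\in\Lambda'$, $\chi_\alpha=0$ and $\alpha\in\Lambda'$ are therefore equivalent. This proves the first claim.

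Let $c\Z$ be generated by the values $(\Lambda_R,\Lambda)$. Then $Q$ has exponent $\ell/\gcd(\ell,c)$, and $c$ divides $2$, the norm of a short root. Two adjacent short simple roots have product $-1$, and the simple roots of $G_2$ have product $-3$. So $c=2$ is possible only for $B_{n\ge1}$. There $c=2$ for $\Lambda=\Lambda_R$, while $c=1$ for $\Lambda=\Lambda_W$, because a short simple root has product $1$ with its fundamental weight.
\end{proof}

From here to the end of Section~\ref{sec:D} we take $\Lambda'=\Cent_{\Lambda_R}(\Lambda)$. If $d=|H|$ is odd and greater than $1$, then $\g$ is $A_n$ or $E_6$. In that case write $|\pi_1|=dd'$, and choose a fundamental weight $\varpi$ generating $\pi_1$ with $(\varpi,\varpi)=\epsilon/(dd')$, where $\epsilon=n$ for $A_n$ and $\epsilon=4$ for $E_6$. Then $H$ is generated by $d'\varpi$. A pairing $g$ on $H$ is given by $g(d'\varpi,d'\varpi)=\zeta^k$, with $\zeta=\exp(2\pi i/d)$ and $k\in\Z_d$.

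\begin{Proposition}
Let $H$ be cyclic of order $d$. Then $R$ is factorizable if and only if $G_1=G_2=G$ and $|G|=d|Q|$ is odd. For $d=1$ there is exactly one solution with $G_1=G_2=G$. For odd $d>1$ these solutions correspond to the $k\in\Z_d$ with
\begin{equation}\label{eq:gcd}
\gcd\Big(d,\ \frac{k\ell-\epsilon d'}{\gcd(\ell,d')}\Big)=1 .
\end{equation}
\end{Proposition}

For $A_n$, condition \eqref{eq:gcd} is the one found in \cite[Section~4.3]{LO}.

\begin{proof}
The subgroups $G_1/Q$ and $G_2/Q$ of $H$ have the same order, so they coincide. A pairing on a cyclic group is symmetric, so $g$ and $\hat f$ are symmetric, and $a=b$ by \eqref{eq:fhat}. Thus $t=2a$ is bijective exactly if $a$ is onto and $|G|$ is odd.

By Corollary~\ref{cor:exist} it remains to decide when $\hat f=q^{-(\cdot,\cdot)}g$, viewed on $\Lambda$, has radical $\Lambda'$. For $d=1$ this is the definition of $\Lambda'$. Let $d>1$ be odd and put $h=\gcd(\ell,d')$. Since $\g$ is simply laced, the elements of $\Lambda$ that pair trivially with $\Lambda_R$ are the $\mu=\ell\lambda$ with $\lambda\in(yd'/h)\varpi+\Lambda_R$ and $y\in\Z$. For these,
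\[
\mu\equiv\frac{y\ell}{h}\,d'\varpi \mod\Lambda_R,\qquad (\lambda,d'\varpi)\equiv\frac{\epsilon yd'}{hd}\mod\Z,\qquad \hat f(\mu,d'\varpi)=\zeta^{\,y(k\ell-\epsilon d')/h}.
\]
So $\mu\in\Lambda'$ exactly if $d$ divides both $y\ell/h$ and $\epsilon yd'/h$. As $\gcd(\epsilon,d)=\gcd(\ell/h,d'/h)=1$, this means $d\mid y$. On the other hand, $\mu$ lies in the radical exactly if $d$ divides $y(k\ell-\epsilon d')/h$. The two conditions agree for all $y$ if and only if \eqref{eq:gcd} holds.
\end{proof}

\subsection{Factorizability for $D_{2n}$, $\Lambda=\Lambda_W$}\label{sec:D}

This is the only case in which $H$ is not cyclic. Here $\Lambda'=\ell\Lambda_R$, and by Lemma~\ref{lm:odd} we may assume that $\ell$ is odd.

\begin{Proposition}
The ansatz has sixteen solutions. Exactly eight are factorizable, namely those with $R_0\ne(R_0)_{21}$. Six of these have $G_1\ne G_2$, and two have $G_1=G_2=G$.
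\end{Proposition}

\begin{proof}
Since $|Q|$ is odd, $G=Q\oplus Z$ with $Z\cong\Z_2^2$, and every bicharacter on $\Gh=\widehat Q\oplus\widehat Z$ is a product $\sigma_Q\sigma_Z$. By the choice of $\Lambda'$, the map $\alpha\mapsto\chi_\alpha$ embeds $Q$ in $\Gh$, so its image is the odd part $\widehat Q$. Thus \eqref{eq:ab} says precisely that $\sigma_Q(\chi_\alpha,\chi_\beta)=q^{(\alpha,\beta)}$. It leaves $\sigma_Z(v,w)=(-1)^{v^TAw}$ free, with any $2\times2$ matrix $A$ over $\F_2$.

On $\widehat Q$ the map $t\colon\chi_\alpha\mapsto2\alpha$ is a bijection onto $Q$. On $\widehat Z$ the maps $a$, $b$, $t$ have the matrices $A$, $A^T$ and
\[
A+A^T=(A_{12}+A_{21})\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
So $t$ is bijective for the eight matrices with $A_{12}\ne A_{21}$. For these $\det A=A_{11}A_{22}$. Hence two are invertible, which means $G_1=G_2=G$. For the other six, $G_1$ and $G_2$ are proper subgroups with sum $G$, so they differ.
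\end{proof}

The two solutions with $G_1=G_2=G$ are declared non-factorizable in \cite[Section~5.3]{LO}. The argument there takes a non-symmetric $g$ to satisfy $g(\mu,\nu)=g(\nu,\mu)^{-1}$. For a pairing with values $\pm1$, however, this equation expresses symmetry.

\subsection{Transparent objects}\label{sec:transparent}

A module $V$ is \emph{transparent} if $M$ acts as the identity on $V\otimes W$ for every module $W$. Formula \eqref{eq:M} gives the description of these modules in \cite[Section~5.4]{LO}, with no symmetry assumption on $R_0$.

\begin{Corollary}
The transparent modules are the direct sums of the one-dimensional modules $\C_\chi$ with $\chi\in\ker t$, on which $K_\mu$ acts by $\chi(\mu)$ and all $E_{\alpha_i},F_{\alpha_i}$ act by zero. If $G_1+G_2=G$, then $\iota=(a,b)$ is an isomorphism $\ker t\to\Rad_0$. For $\iota\chi=(\xi,-\xi)$ we have $\chi=\hat f(\cdot,\xi)$ on $G_1$.
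\end{Corollary}

\begin{proof}
Taking $W=u$, we see that a representation $\rho$ is transparent exactly if $(\rho\otimes\id)(M)=1\otimes1$. Compare the coefficients of the basis $x_ie_\psi y_j$ in \eqref{eq:M}, using $1=\sum_\psi x_0e_\psi y_0$ and $c_{0,\psi}=1$. The condition becomes
\[
\rho(K_{t\psi})=1,\qquad \rho(y_iK_{t\psi-b\chi_i}x_j)=0\quad\text{for }(i,j)\ne(0,0),
\]
for all $\psi$. Setting $i=0$ or $j=0$ shows that the second part is equivalent to $\rho(x_i)=\rho(y_i)=0$ for all $i\ne0$. The first part says that each weight $\chi$ satisfies $\chi(t\psi)=\psi(t\chi)=1$ for all $\psi$, that is, $t\chi=0$.

Each such $\chi$ does define a module. The only defining relation to check is that $[E_{\alpha_i},F_{\alpha_i}]$ is a multiple of $K_{\alpha_i}-K_{\alpha_i}^{-1}$, and $\chi(2\alpha_i)=\chi(t\chi_{\alpha_i})=1$ by \eqref{eq:ab}. Finally, if $G_1+G_2=G$, then $\iota$ is an isomorphism $\Gh\to\Rad$ by the proof of Theorem~\ref{thm:main}, and it carries $\ker t$ onto $\Rad\cap\ker s$. The formula for $\chi$ is \eqref{eq:fhat}.
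\end{proof}

\section{Open questions}

Only (U1)--(U3) entered the proof of Theorem~\ref{thm:main}, and the Serre relations played no role. It therefore applies to any Hopf algebra with these properties, for instance one built from a finite-dimensional Nichols algebra of diagonal type. We have not treated non-trivial associators.

\begin{Question}
Is there a formula as simple as \eqref{eq:M} for the quasi-Hopf algebras of~{\rm\cite{GLO}}? This could give an elementary proof of their factorizability.
\end{Question}

\end{document}
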